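\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sfM}{\mathsf{M}}
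\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Int}{int}

\title[Lattice models and Gromov--Witten invariants]{Every planar lattice model is a Gromov--Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wherever the Gromov--Witten invariants have been computed, they obey much more than the Kontsevich--Manin axioms: one finds recursions, differential equations, and modular forms. We show that for general symplectic manifolds they are as complicated as an arbitrary computation.

Given any two-dimensional lattice model, we construct a closed simply connected symplectic $34$-manifold whose genus zero invariants count exactly one sphere for each configuration of the model on a rectangle. Consequently every computable sequence of natural numbers is a sequence of Gromov--Witten invariants, graded by a nef class, and a single manifold realizes all such sequences at once.
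\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History}

In 1994 Kontsevich and Manin listed the axioms of Gromov--Witten theory, and showed that for manifolds such as $\C P^2$ the axioms reconstruct all genus zero invariants from finitely many \cite{KM}. The invariants have since been defined for all closed symplectic manifolds. The polyfold definition is due to Hofer, Wysocki, and Zehnder \cite{HWZ}, and Schmaltz established the axioms in that setting \cite{Sch}. This leaves the inverse problem: \emph{which collections of numbers are the Gromov--Witten invariants of a closed symplectic manifold?}

The classical computations suggest a restrictive answer. For toric complete intersections the invariants are governed by hypergeometric series \cite{Giv}. In dimension four, Taubes identified his curve counts with the Seiberg--Witten invariants \cite{Tau}. The computation closest to ours is that of Ionel and Parker \cite{IP}. They showed that the holomorphic tori in the product of a symplectic mapping torus with a circle are counted by a Lefschetz zeta function. This is a rational function, in effect the partition function of a \emph{one}-dimensional lattice model.

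Other parts of symplectic topology are known to be unrestricted. Gompf realized every finitely presented group as the fundamental group of a closed symplectic manifold \cite{Gom}. Seidel \cite{Sei} and McLean \cite{McL} encoded undecidable problems of group theory in the symplectic cohomology of open exact manifolds. In this paper we prove a realization theorem for the Gromov--Witten invariants of closed simply connected manifolds.

\subsection{The genus zero invariants}\label{subsec:gw}

Let $(Q,\omega)$ be a closed symplectic manifold of dimension $2n$. For $A\in H_2(Q;\Z)$, $k\geq3$, and homogeneous $\alpha_i\in H^*(Q;\Q)$ we write
\[
\langle\alpha_1,\dots,\alpha_k\rangle_A:=\GW_{A,0,k}\big(\PD(\alpha_1),\dots,\PD(\alpha_k);[\overline{\mathcal M}_{0,k}]\big).
\]
By the splitting axiom these numbers determine all genus zero invariants. We use only the following standard properties, in which $J$ is any $\omega$-tame almost complex structure.
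\begin{itemize}
\item[(GW1)] If no $J$-holomorphic stable map of genus zero represents $A$, then all $\langle\cdots\rangle_A$ vanish.
\item[(GW2)] Suppose $c_1(A)=3-n$, and every unmarked genus zero stable map in the class $A$ is an embedded sphere with surjective linearized operator. If $N_A$ is the signed number of these spheres, then $\langle\alpha_1,\dots,\alpha_k\rangle_A=N_A\prod_i\int_A\alpha_i$. Here $\int_A\alpha=0$ unless $\deg\alpha=2$.
\item[(GW3)] The invariant vanishes unless $\sum\deg\alpha_i=2(c_1(A)+n-3+k)$. It also vanishes if $A\neq0$, $k\geq4$, and some $\alpha_i=1$.
\end{itemize}
The first two say that a transverse moduli space needs no perturbation. The third consists of the grading and fundamental class axioms. Thus nothing below depends on the choice of foundations; see \cite{MS,HWZ,Sch,HS}. (The polyfold papers take $J$ compatible. This is needed only for the energy bounds behind Gromov compactness, which hold for tame $J$.)

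Given $J$, a $2$-form $\beta$ is \textbf{positive} if $\beta(\xi,J\xi)>0$ for all $\xi\neq0$, and \textbf{semipositive} if $\beta(\xi,J\xi)\geq0$. A class in $H^2(Q)$ is \textbf{nef} if it contains a semipositive form for some tame $J$. Such a class is a limit of symplectic classes.

\subsection{Lattice models}

\begin{definition}
A \textbf{lattice model} $\sfM$ consists of a finite set $\Gamma$ of states and a set $\cB$ of allowed $2\times2$ blocks with entries in $\Gamma\sqcup\{\#\}$. A \textbf{configuration} is a nonempty rectangular array $P$ of states, of any size, such that after $P$ is surrounded by a frame of $\#$'s every $2\times2$ block is allowed. Let $|P|_\gamma$ be the number of entries equal to $\gamma$. The \textbf{partition function} is
\[
Z_\sfM(x):=\sum_P\prod_{\gamma\in\Gamma}x_\gamma^{|P|_\gamma}.
\]
\end{definition}

These are the local picture languages of \cite{GR}. They include Wang tilings \cite{Wang}, domino tilings, and the six-vertex model. They also include the Ising model: let a state record a spin together with its agreement with the right and lower neighbors.

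\begin{mainresult}
For every lattice model $\sfM$ there exist a closed simply connected symplectic manifold $Q$ of dimension $34$, nef classes $\mu_\gamma\in H^2(Q;\Z)$ for $\gamma\in\Gamma$, and a class $A_P\in H_2(Q;\Z)$ for each configuration $P$, with the following properties. We have $\int_{A_P}\mu_\gamma=|P|_\gamma$. For all $A\neq0$ and $k\geq3$,
\[
\langle\alpha_1,\dots,\alpha_k\rangle_A=N_A\prod_{i=1}^k\int_A\alpha_i,\qquad N_A=\sharp\{P\mid A_P=A\}.
\]
In particular,
\[
\sum_{A\neq0}N_A\prod_{\gamma\in\Gamma}x_\gamma^{\mu_\gamma(A)}=Z_\sfM(x).
\]
\end{mainresult}

Note that this determines the entire genus zero theory of $Q$. Lattice models can simulate Turing machines, so we obtain the following.

\begin{corollary}\label{cor:computable}
Let $f$ be a computable partial function from $\N^r$ to $\N$. There is a manifold $Q$ as in the Main Result, with nef classes $\mu_1,\dots,\mu_r\in H^2(Q;\Z)$, such that for all $d\in\N^r$
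\[
\sum_{\substack{A\neq0\\ \mu_1(A)=d_1,\dots,\mu_r(A)=d_r}}N_A=\begin{cases}f(d)&\text{if $f(d)$ is defined,}\\0&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{corollary}\label{cor:universal}
There is one closed simply connected symplectic $34$-manifold, with two nef classes $\mu,\mu'$, having the following property. For every computable $f:\N\to\N$ there is an $e\in\N$ such that
\[
f(d)=\sum_{\mu(A)=d,\ \mu'(A)=e}N_A\qquad\text{for all }d\in\N.
\]
\end{corollary}

For example, the primes and the decimal digits of $\pi$ are both sequences of curve counts in this manifold. No recursion, differential equation, modularity property, or computable growth bound can therefore hold for all series of curve counts graded by nef classes.

\begin{remark}
The classes $\mu_\gamma$ are nef, and we do not claim that they are symplectic. The area of the sphere attached to $P$ is comparable to the \emph{square} of the number of sites of $P$. We make no assertion about higher genus or about projective manifolds, and we have not tried to minimize the dimension.
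\end{remark}

\subsection{Strategy of the proof}

\subsubsection*{Configurations as compact leaves}
Since holomorphic curves are surfaces, we replace the single symplectomorphism of \cite{IP} by an action of $\Z^2$. Its suspension is foliated by holomorphic curves. When the transverse symplectic form is exact, every closed holomorphic curve covers a compact leaf.

A smooth $\Z^2$-action has too little entropy to contain the two-dimensional full shift. We therefore write a configuration as a one-dimensional word, and run three copies of this word in three directions of the plane. Each copy is stored in a horseshoe, as in Moore's smooth Turing machines \cite{Moo}. Rules imposed where the three copies cross allow us to compare distant letters.

\subsubsection*{Problems arise}
There are three difficulties.
\begin{quote}
\textit{The leaves which break the rules are holomorphic too.}
\end{quote}
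We discard them by passing to a strictly pseudoconvex neighborhood of the remaining leaves. This is a complex analog of a Conley--Easton isolating block \cite{CoEa}. Its existence depends on the nonintegrability of $J$.
\begin{quote}
\textit{The compact leaves are tori, and not all of them come from configurations.}
\end{quote}
We divide by a half-turn of the plane, and replace the fixed locus by an affine chart of its blow-up. This creates no exceptional spheres. Exactly the desired tori become spheres.
\begin{quote}
\textit{The resulting manifold has boundary.}
\end{quote}
The boundary is only weakly convex in the sense of \cite{MNW}. We close it up by adapting the symplectic caps of Conway--Etnyre \cite{CoEt} and Lazarev \cite{Laz}, which rest on the projective embeddings of Lisca--Mati\'c \cite{LM}. A branched cover then gives every curve that enters the cap a negative index.

\subsection{Organization of the paper}

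In \S~\ref{sec:words} we translate lattice models into periodic words. In \S~\ref{sec:block} we construct the pseudoconvex model and classify its holomorphic spheres. In \S~\ref{sec:closing}, which is independent of the preceding two sections, we embed such models in closed manifolds. In \S~\ref{sec:proof} we prove the Main Result and its corollaries.

\section{Lattice models as periodic words}\label{sec:words}

Fix a lattice model $(\Gamma,\cB)$.

\subsection{The rules}

We add four \textbf{border letters} $\star,\circ,\diamond,\lhd$ to $\Gamma$, and call $\star,\diamond,\lhd$ the \textbf{left letters}. Given a configuration $P$, attach a top row and a left column as follows:
\[
\begin{array}{cccc}
\star&\circ&\cdots&\circ\\
\diamond&P_{11}&P_{12}&\cdots\\
\lhd&P_{21}&P_{22}&\cdots\\
\vdots&\vdots&&
\end{array}
\]
Read this array row by row and repeat the result periodically. We obtain a bi-infinite word $w(P)$ with $w(P)_0=\star$. Its period is the number $L\geq4$ of entries of the enlarged array. Consecutive letters obey the \textbf{successor rule}
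\[
\star\to\circ,\qquad\circ\to\circ\text{ or }\diamond,\qquad\diamond,\lhd\to\Gamma,\qquad\Gamma\to\Gamma,\ \lhd,\text{ or }\star.
\]

Let $\cA:=(\Gamma\sqcup\{\star,\circ,\diamond,\lhd\})\times\{+,-\}$ be the alphabet of signed letters. A bar denotes forgetting the sign. A \textbf{triple} is an element $p=(a,b,c)$ of $(\cA^\Z)^3$. Its \textbf{symbol} at $(i,j)\in\Z^2$ is
\[
p(i,j):=(a_i,b_j,c_{i+j}).
\]
The group $\Z^2$ acts on triples by $(T^vp)(x)=p(x+v)$. A triple is \textbf{legal} if the following hold for all $i,j$.
\begin{itemize}
\item[(R1)] The word $\bar a$ obeys the successor rule. The signs of $a_{i-1}$ and $a_i$ differ exactly when $\bar a_i=\star$, and the same sign rule holds for $b$. All signs of $c$ are $+$.
\item[(R2)] If $\bar a_i=\star$ then $\bar c_{i+j}=\bar b_j$. If $\bar b_j=\star$ then $\bar c_{i+j}=\bar a_i$.
\item[(R3)] If $\bar a_i=\diamond$, then $\bar b_j$ is a left letter if and only if $\bar c_{i+j}$ is. Moreover the block
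$\left(\begin{smallmatrix}\bar b_j&\bar b_{j+1}\\ \bar c_{i+j}&\bar c_{i+j+1}\end{smallmatrix}\right)$
lies in $\cB$ once all border letters are replaced by $\#$.
\end{itemize}
Each rule involves only the symbols at $(i,j)$ and at adjacent sites.

\begin{lemma}\label{lem:words}
The legal triples with finite orbit and $\bar a_0=\bar b_0=\star$ are exactly the following. One has $\bar a=\bar b=\bar c=w(P)$ for a configuration $P$, and the signs of $a_0$ and $b_0$ are arbitrary.
\end{lemma}

\begin{proof}
Applying (R2) with $i=0$ and with $j=0$ shows that $\bar a=\bar b=\bar c$. Call this word $w$. By (R2) again, every position of $\star$ is a period of $w$. Since the orbit is finite, there is a least positive such position $L$.

By the successor rule, $w_0\cdots w_{L-1}$ begins with $\star\circ\cdots\circ\diamond$, and its remaining letters lie in $\Gamma\cup\{\lhd\}$. Let $\ell\geq2$ be the position of $\diamond$. By (R3) the set of positions of left letters is invariant under translation by $\ell$, so it equals $\ell\Z$. Hence $\ell$ divides $L$. Cutting $w_0\cdots w_{L-1}$ into rows of length $\ell$ gives the enlargement of a nonempty array $P$ of states.

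The blocks $\left(\begin{smallmatrix}w_j&w_{j+1}\\ w_{j+\ell}&w_{j+\ell+1}\end{smallmatrix}\right)$ for $0\leq j<L$ are precisely the blocks of the framed array. So (R3) says that $P$ is a configuration. Conversely, the triples in the statement satisfy (R1)--(R3).
\end{proof}

Write $p_P$ for the triple of Lemma~\ref{lem:words} in which $a_0$ and $b_0$ have sign $+$. Its stabilizer is $2L\Z^2$.

\subsection{Half-turns}

The group $G:=\Z^2\rtimes\{1,\iota\}$ acts on pairs of triples by
\[
v\cdot(p,p')=(T^vp,T^{-v}p'),\qquad\iota(p,p')=(p',p).
\]
The \textbf{half-turn} $v\iota$ fixes $(p,p')$ exactly when $p=T^vp'$.

Write $v=2m+e$ with $m\in\Z^2$ and $e\in\{0,1\}^2$. We say that $(p,p')$ has a \textbf{coincidence} at $v$ if $p(-m)=p'(m+e)$. The coincidence is \textbf{exact} if $p=T^vp'$.

\begin{definition}
A pair $(p,p')$ of legal triples is \textbf{admissible} if, at every coincidence, $e=0$ and the first two letters of the common symbol are both $\star$.
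\end{definition}

The set of admissible pairs is closed and $G$-invariant. It is defined by the $\Z^2$-translates of a condition on finitely many symbols.

\begin{proposition}\label{prop:orbits}
The map $P\mapsto G\cdot(p_P,p_P)$ is a bijection from configurations to finite $G$-orbits of admissible pairs that are fixed by some half-turn. The coincidences of $(p_P,p_P)$ occur exactly at $v\in2L\Z^2$, and they are all exact.
\end{proposition}

\begin{proof}
Let $p_P=(a,b,c)$. The sign of $a_i$ is $(-1)^{\lfloor i/L\rfloor}$. Suppose $a_i=a_{i'}$ with $i+i'\in\{0,1\}$. If neither index were divisible by $L$, the two signs would be opposite. So one of the letters is $\star$, hence both are, and $i=-i'\in L\Z$. The same applies to $b$. Thus the coincidences of $(p_P,p_P)$ are as stated, and this pair is admissible.

Conversely, let $(p,p')$ be admissible with finite orbit, and suppose $p=T^vp'$. Then $v$ is a coincidence, so $v=2m$. After translating by $-m$ we may assume $v=0$. Then $p=p'$, and $p$ is one of the triples in Lemma~\ref{lem:words}. The translations by $(L,0)$ and $(0,L)$ permute the four choices of signs transitively. Finally, the orbit determines $w(P)$ up to a shift, and hence determines $P$.
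\end{proof}

\section{The pseudoconvex model}\label{sec:block}

On an almost complex manifold we put $d^cf=-df\circ J$ and $\cL_f(\xi)=dd^cf(\xi,J\xi)$. This number equals the Laplacian at $0$ of $f$ along any holomorphic disk with derivative $\xi$. We call $f$ \textbf{strictly psh} where $dd^cf$ is positive.

\begin{definition}\label{def:block}
A \textbf{block} is a compact almost complex $2n$-manifold $(U,J)$ with boundary such that:
\begin{itemize}
\item[(B1)] there is a smooth $\rho:U\to(-\infty,1]$, with $\partial U=\rho^{-1}(1)$ a regular level, which is strictly psh on $\{\rho\geq\frac12\}$;
\item[(B2)] $U$ carries a closed positive $2$-form;
\item[(B3)] the class $-c_1(U)$ contains a semipositive form;
\item[(B4)] $U$ has a handle decomposition with all indices at most $n$.
\end{itemize}
\end{definition}

The goal of this section is the following.

\begin{theorem}\label{thm:block}
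For every lattice model there is a block $U$ with $n=17$ which contains disjoint embedded holomorphic spheres $S_P$, one for each configuration, such that:
\begin{enumerate}
\item every nonconstant holomorphic sphere in $U$ covers some $S_P$;
\item $c_1(S_P)=-14=3-n$, and $S_P$ is regular with sign $+1$;
\item there are classes $\mu_\gamma\in H^2(U;\Z)$, represented by semipositive forms, with $\int_{S_P}\mu_\gamma=|P|_\gamma$.
\end{enumerate}
\end{theorem}

\subsection{The foliated manifold}

We first recall the linear horseshoe. Let $(x_1,x_2)$ be expanding and contracting eigencoordinates for $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Fix a square $R=\{|x_1|,|x_2|\leq\delta\}$ which embeds in $\T^2=\R^2/\Z^2$. Choose distinct vectors $k_s\in\Z^2$, for $s\in\cA$, with $|x_2(k_s)|<\delta/2$.

Let $B$ be a high power of the matrix, and put $R_s:=\{x\in R\mid Bx-k_s\in R\}$. These \textbf{boxes} are disjoint strips of full height in $\{|x_1|<\delta\}$. The map $x\mapsto Bx-k_s$ carries $R_s$ to a strip of full width in $\{|x_2|<\delta\}$. Hence for each $a\in\cA^\Z$ there is exactly one $x\in\T^2$ with $B^ix\in R_{a_i}$ for all $i$, and $x\in\Int R_{a_0}$. This embeds the full shift in $(\T^2,B)$.

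Let
\[
F:=T^*(\T^2\times\T^2\times\T^2\times\R^2),
\]
and let $T^{(i,j)}$ act on $F$ by the cotangent lift of $(B^i,B^j,B^{i+j},B^i)$. The triples of \S~\ref{sec:words} then form an invariant subset of $(\T^2)^3\times\{0\}\subset F$. The factor $\R^2$ is included only to obtain (B4). A point of $F$ whose three torus components lie in the interiors of boxes has a locally constant \textbf{symbol} in $\cA^3$.

Let $G$ act on $\C\times F\times F$ by
\[
v\cdot(z,p,p')=(z+v,T^vp,T^{-v}p'),\qquad\iota(z,p,p')=(-z,p',p).
\]
Put $V:=(\C\times F\times F)/\Z^2$. This is a $34$-manifold with an involution $\iota$. It is foliated by the images of the planes $\C\times\{(p,p')\}$, which we call \textbf{leaves}.

Let $u_1,\dots,u_8$ be eigencoordinates on the base of the first copy of $F$, with dual coordinates $\eta_1,\dots,\eta_8$. Use the indices $9,\dots,16$ for the second copy. The translation $v$ multiplies $du_k$ by $e^{\chi_k(v)}$ and $\eta_k$ by $e^{-\chi_k(v)}$. Here the $\chi_k$ are \emph{nonzero} linear functions on $\C=\R^2$, with $\chi_{2l}=-\chi_{2l-1}$ and $\chi_{k+8}=-\chi_k$.

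\subsection{The almost complex structure}

\begin{lemma}\label{lem:weights}
Let $\chi\neq0$ be linear. For all small $r>0$ there are smooth $\phi,\psi:\C\to\R$ such that $\phi-\chi$ and $\psi-\chi$ are $\Z^2$-periodic, $\phi$ is locally constant within distance $2r$ of $\frac12\Z^2$, and
\begin{equation}\label{eq:weights}
\Delta\psi+2|\nabla\psi|^2>|2\nabla\psi-\nabla\phi|^2.
\end{equation}
Moreover $\phi$ is odd and depends linearly on $\chi$.
\end{lemma}

\begin{proof}
Fix a cutoff $b$ with $b=1$ on $[0,2]$ and $b=0$ on $[3,\infty)$. Set
\[
\phi(z)=\chi(z)-\sum_{z_0\in\frac12\Z^2}b(|z-z_0|/r)\,\chi(z-z_0).
\]
Then $|\nabla\phi|\leq C|\nabla\chi|$, with $C$ independent of $r$.

Let $b_r$ be a smooth periodic function with values in $[0,1]$, equal to $1$ within $3r$ of $\frac12\Z^2$ and supported within $4r$ of it. Fix $C'>(2+C)^2|\nabla\chi|^2$. Solve $\Delta\psi_0=C'(b_r-\int b_r)$ on $\C/\Z^2$, and put $\psi=\chi+\psi_0$. As $r\to0$ the right side tends to $0$ in $L^4$, so $\nabla\psi_0\to0$ uniformly.

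Outside the $3r$-disks, the left side of \eqref{eq:weights} minus the right side is at least $|\nabla\chi|^2-o(1)$. Inside them it is at least $C'-(2+C)^2|\nabla\chi|^2-o(1)$.
\end{proof}

Fix one small $r$ that works for all $\chi_k$. For $k\leq8$ let $\phi_k,\psi_k$ be the functions attached to $\chi_k$. Put $\phi_{k+8}(z)=\phi_k(-z)$ and $\psi_{k+8}(z)=\psi_k(-z)$. Define $J$ by declaring
\[
dz,\qquad\theta_k:=e^{-\phi_k}du_k+ie^{\phi_k}d\eta_k\quad(1\leq k\leq16)
\]
to be of type $(1,0)$. This structure is $G$-invariant, and the leaves are holomorphic. Write $|\theta|^2=\sum|\theta_k|^2$.

\begin{lemma}\label{lem:leaves}
Every holomorphic map from a closed connected Riemann surface to $V$ has image in a leaf.
\end{lemma}

\begin{proof}
The form $\lambda=-\sum\eta_k\,du_k$ is well defined on $V$, and $d\lambda(\xi,J\xi)=|\theta(\xi)|^2$. By Stokes' theorem every $\theta_k$ vanishes along the curve.
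\end{proof}

The $G$-invariant function
\[
\nu:=\sum_{k=1}^{16}e^{2\psi_k}\eta_k^2+e^{2\psi_8}u_7^2+e^{2\psi_7}u_8^2+e^{2\psi_{16}}u_{15}^2+e^{2\psi_{15}}u_{16}^2
\]
is proper on $V$. Its zero set $V_0$ is a compact torus bundle. The manifold $V$ is a vector bundle of rank $20$ over $V_0$, and $\nu$ is a positive definite quadratic form on the fibers.

\begin{lemma}\label{lem:levi}
There is a $c\in(0,1]$ such that $\cL_\nu(\xi)\geq c\,(\nu\,|dz(\xi)|^2+|\theta(\xi)|^2)$ for all $\xi$.
\end{lemma}

\begin{proof}
By continuity and scaling we may assume $dz(\xi)=1$. Take a holomorphic graph over the coordinate $z=x+iy$ tangent to $\xi$. Dropping the index $k$, its equations are
\begin{equation}\label{eq:cr}
\partial_xu=e^{2\phi}\partial_y\eta,\qquad\partial_yu=-e^{2\phi}\partial_x\eta.
\end{equation}
Hence $\Delta\eta=-2\nabla\phi\cdot\nabla\eta$ and $|\theta(\xi)|=e^\phi|\nabla\eta|$. Expanding and completing the square gives
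\begin{align*}
\tfrac12e^{-2\psi}\Delta(e^{2\psi}\eta^2)={}&\big|\nabla\eta+\eta\,(2\nabla\psi-\nabla\phi)\big|^2\\
&+\big(\Delta\psi+2|\nabla\psi|^2-|2\nabla\psi-\nabla\phi|^2\big)\eta^2.
\end{align*}
By \eqref{eq:weights} and periodicity, this is at least a fixed positive multiple of $|\nabla\eta|^2+\eta^2$. The difference $\psi-\phi$ is bounded, so we get the required estimate for the $\eta$-terms.

The function $u$ satisfies the same second order equation with $-\phi$ in place of $\phi$. Since $\phi_{2l}=-\phi_{2l-1}$, the four $u$-terms are treated identically.
\end{proof}

\subsection{Isolating the admissible leaves}

Near each of the four points $e/2\in\C/\Z^2$, where $e\in\{0,1\}^2$, we use the coordinates $t=z-e/2$, $p$, and $q=T^ep'$. In these coordinates
\[
\iota(t,p,q)=(-t,q,p).
\]
Let $V^\circ\subset V$ be the open set obtained by removing, over the four disks $|t|\leq r$, the points at which $p$ or $q$ has no symbol. Fix a radial cutoff $\beta(t)$ with values in $[0,1]$, equal to $1$ for $|t|\leq r/2$ and supported in $|t|<r$.

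Let $\cK\subset V_0\cap V^\circ$ be the union of the leaves through admissible pairs. It is compact and $\iota$-invariant. An orbit which stays close to the set of admissible pairs stays in the boxes, so it consists of pairs of triples. It also satisfies the finitely many local conditions defining admissibility. Hence $\cK$ has an $\iota$-invariant open neighborhood $\cN$ in $V_0$, with $\overline{\cN}\subset V^\circ$, such that
\begin{equation}\label{eq:isolated}
\text{every leaf contained in $\overline{\cN}$ is contained in $\cK$.}
\end{equation}
From now on $\Delta$ denotes the Laplacian along the leaves.

\begin{lemma}\label{lem:h}
There is a smooth $\iota$-invariant function $h\geq0$ on $V_0$ such that $h=0$ on $\cK$, $\{h\leq2\}\subset\cN$, and $\Delta h\geq h$ on $\{h\leq2\}$.
\end{lemma}

\begin{proof}
Choose a smooth invariant $g\geq0$ which vanishes near $\cK$ and is positive outside $\cN$. Let $\cN'\subset\cN$ be an open neighborhood of $\cK$ such that $g$ vanishes on every leafwise unit disk centered in $\cN'$. By \eqref{eq:isolated} and compactness, there is an $r_1>1$ such that each point of $V_0\setminus\cN'$ lies at leafwise distance less than $r_1$ from $\{g>0\}$.

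Put $\kappa(z)=\exp(-C/(r_1^2-|z|^2))$ for $|z|<r_1$, and $\kappa(z)=0$ otherwise. With $\tau=r_1^2-|z|^2$, we have
\[
\Delta\kappa=4\kappa\,\tau^{-4}\big(|z|^2(C^2-2C\tau)-C\tau^2\big).
\]
So for large $C$ we have $\Delta\kappa\geq\kappa$ on $|z|\geq1$.

The leafwise convolution $\kappa*g$ is smooth, vanishes on $\cK$, and is positive on the compact set $V_0\setminus\cN'$. On $\cN'$ we have $\Delta(\kappa*g)=(\Delta\kappa)*g\geq\kappa*g$. Let $h$ be a multiple of $\kappa*g$ which exceeds $2$ outside $\cN'$.
\end{proof}

Pull $h$ back to $V$, and set
\[
\rho_0:=M\nu+h+\ep_0\,\beta(t)|t|^2.
\]
The set $\{\rho_0\leq2\}$ is a compact subset of $V^\circ$.

\begin{proposition}\label{prop:rho0}
Let $\ep_0$ be small, and then let $M$ be large. On $\{\rho_0\leq2\}$ we have $\cL_{\rho_0}>0$ on the nonzero vectors of $\ker dz$. Moreover $\rho_0$ is strictly psh at those points of $\{\rho_0\leq2\}$ where $\rho_0\geq\frac14$ or $|t|\leq r/2$.
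\end{proposition}

\begin{proof}
Along a holomorphic graph, $\nabla u_k$ and $\Delta u_k=2\nabla\phi_k\cdot\nabla u_k$ are bounded by a multiple of $e^{\phi_k}|\theta_k|$. Since $V_0$ is compact, the chain rule gives
\[
\cL_h\geq(\Delta h)|dz|^2-C\big(|dz|\,|\theta|+|\theta|^2\big).
\]
By Lemmas~\ref{lem:levi} and \ref{lem:h}, on $\{\rho_0\leq2\}$ we obtain
\[
\cL_{\rho_0}\geq\big(c(M\nu+h)+\ep_0\Delta(\beta|t|^2)\big)|dz|^2-C|dz|\,|\theta|+(cM-C)|\theta|^2.
\]
For small $\ep_0$, the coefficient of $|dz|^2$ is at least $c/8$ where $\rho_0\geq\frac14$. It is at least $4\ep_0$ where $|t|\leq r/2$. These bounds and $C$ are independent of $M$, so the claims follow for large $M$.
\end{proof}

\subsection{Resolving the half-turn}

Let $\cC\subset V^\circ$ be the part over the four disks $|t|<r$ on which $p$ and $q$ have the same symbol. It is open and closed in the preimage of these disks. The leaf through a pair of triples meets $\cC\cap\{t=0\}$ precisely at the coincidences of that pair. Away from $\cC\cap\{t=0\}$, the involution $\iota$ acts freely on $V^\circ$.

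On $\cC$ the functions $\phi_k$ are locally constant, and all torus components lie in the square $R$. Put $w_k=e^{-\phi_k}u_k+ie^{\phi_k}\eta_k$ for $k\leq8$. Then $t$ and $w^\pm:=w(p)\pm w(q)\in\C^8$ are holomorphic coordinates on $\cC$, and
\[
\iota(t,w^+,w^-)=(-t,w^+,-w^-).
\]
Define
\[
\cC':=\{(\zeta,w^+,y)\mid(t,w^+,ty)\in\cC\text{ for }t^2=\zeta\},\qquad E:=\{\zeta=0\}\subset\cC',
\]
with one copy for each of the four disks. Glue $\cC'$ to $(V^\circ\setminus(\cC\cap\{t=0\}))/\iota$ by the formulas $\zeta=t^2$ and $y=w^-/t$. The result is an almost complex manifold $V'$, with a continuous map $V'\to V^\circ/\iota$. The hypersurface $E$ is closed in $V'$, and it is a disjoint union of open subsets of $\C^{16}$.

We regard $\rho_0$ as a continuous function on $V'$, smooth away from $E$. On $\{\rho_0<2\}\subset V'$ put
\[
\rho_1:=\rho_0+\ep_1\,\beta(t)\,(|y|^2+|\zeta|^2),
\]
where the second term is extended by zero outside $\cC'$. The set $\{\rho_1\leq\frac32\}$ is compact, because $y$ is bounded on it near $E$.

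Call $\cC'\cap\{|t|\leq r/2\}$ the \textbf{corner region}. There, Proposition~\ref{prop:rho0} shows that $\rho_0-c'|w^+|^2$ is locally plurisubharmonic in $(t,w^+,w^-)$ for some $c'>0$. It is therefore plurisubharmonic in $(\zeta,w^+,y)$ away from $E$, and across $E$ by continuity. So $\rho_1$ is a continuous strictly plurisubharmonic function on the corner region. Outside the corner region, $\rho_1-\rho_0$ is $C^2$-small when $\ep_1$ is small.

We now use Richberg's theorem \cite{Ric}; see also \cite[Ch.~3]{CE}. It says that a continuous strictly plurisubharmonic function on a complex manifold, smooth outside a closed set, is a uniform limit of smooth strictly psh functions which agree with it outside any given neighborhood of that set.

Smooth $\rho_1$ in this way inside $\cC'\cap\{|t|<r/4\}$. Then make a $C^2$-small perturbation to a Morse function $\rho$ which has $1$ as a regular value and satisfies $|\rho-\rho_1|<\frac1{10}$. Set
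\[
U:=\{\rho\leq1\}\subset V'.
\]

\begin{proposition}\label{prop:isblock}
The manifold $U$ is a block, and $-2c_1(U)$ is Poincar\'e dual to $7E$.
\end{proposition}

\begin{proof}
(B1) The function $\rho$ is strictly psh on the corner region. Outside it, $\rho$ is $C^2$-close to $\rho_0$, and Proposition~\ref{prop:rho0} applies.

(B2) Let $\sigma$ be the closed form which equals $(1-\beta(2t))\frac i2dz\wedge d\bar z$ on $\cC'$ and $\frac i2dz\wedge d\bar z$ elsewhere. It is smooth and semipositive. If $\xi\neq0$ and $\sigma(\xi,J\xi)=0$, then either $dz(\xi)=0$ or $\xi$ is based in the corner region. In both cases $\cL_\rho(\xi)>0$. So $dd^c\rho+C\sigma$ is positive for large $C$.

(B3) The tensor $(dz\wedge\theta_1\wedge\dots\wedge\theta_{16})^{\otimes2}$ is $G$-invariant and nowhere zero. On $\cC'$ it is a constant multiple of $\zeta^7(d\zeta\wedge dw^+\wedge dy)^{\otimes2}$. This gives the formula for $c_1$. The class dual to $E$ is represented by a nonnegative bump form in the variable $\zeta$, supported in $\cC'$.

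(B4) A critical point in the corner region has index at most $n=17$, since $\rho$ is strictly psh there. At any other critical point, the Hessian is positive definite on the $20$-dimensional fiber of $V\to V_0$. So the index is at most $14$.
\end{proof}

\subsection{The holomorphic spheres}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
The leaf through $(p_P,p_P)$ is the torus $\C/2L\Z^2$, on which $\iota$ acts by $z\mapsto-z$. By Proposition~\ref{prop:orbits} it meets $\cC\cap\{t=0\}$ only at the four fixed points of $\iota$. Near these points $w^-\equiv0$ along the leaf.

Its quotient therefore lifts to an embedded holomorphic sphere $S_P\subset V'$, given near $E$ by $\{w^+=\text{const},\ y=0\}$. On $S_P$ we have $\nu=h=0$, and $y=0$ within $\cC'$. Hence $S_P\subset U$ if $\ep_0$ and $\ep_1$ are small. Distinct configurations give distinct leaves, and so disjoint spheres. Since $S_P\cdot E=4$, Proposition~\ref{prop:isblock} gives $c_1(S_P)=-14$.

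\smallskip\noindent\textit{Proof of (1).}
Let $f:S^2\to U$ be a nonconstant holomorphic map. It does not lie in $E$, since $\C^{16}$ contains no closed curves. So $f^{-1}(E)$ is finite.

Pull back the double cover of $V'\setminus E$ by $f$, and complete it over $f^{-1}(E)$ using $t=\sqrt\zeta$ and $w^-=ty$. Taking a component, we obtain a nonconstant holomorphic map $\tilde f$ from a closed connected surface to $V$. By Lemma~\ref{lem:leaves} it maps into a leaf. This leaf is then compact, hence a torus, and $\tilde f$ maps onto it.

The leaf is the suspension of a finite orbit. Since every $\chi_k$ is nonzero, $\nu$ vanishes on it. The leaf lies in $\{\rho_0<2\}$, hence in $\cN$, and hence in $\cK$ by \eqref{eq:isolated}.

If $f$ missed $E$, it would lift to a nonconstant holomorphic map from $S^2$ to a torus. So $f$ meets $E$. At such a point $\tilde f$ has $t=0$ and $w^-=ty=0$, so it passes through a fixed point of $\iota$. The leaf thus comes from an admissible pair with finite orbit which is fixed by a half-turn. By Proposition~\ref{prop:orbits}, $f$ covers some $S_P$.

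\smallskip\noindent\textit{Proof of (2).}
The normal bundle of $S_P$ has rank $16$ and degree $-16$. So the normal Cauchy--Riemann operator $D$ has index zero. An element of $\ker D$ pulls back, using $\dot w^-=t\dot y$, to a solution $(\dot u_k,\dot\eta_k)$ of the linear equations \eqref{eq:cr} on the torus.

The form $\dot\eta_k\,d\dot u_k$ is well defined on the torus. Stokes' theorem shows that $\dot u_k$ and $\dot\eta_k$ are constant. The periods $v\in2L\Z^2$ multiply them by $e^{\pm\chi_k(v)}$, so they vanish. Thus $D$ is invertible, and $S_P$ is regular.

The sign of $S_P$ is the sign of $D$. The operator splits as $D_1\oplus\dots\oplus D_8$, where $D_k$ acts on the coordinates with indices $k$ and $k+8$. Since $\phi_{2l}=-\phi_{2l-1}$, the map $(\dot u,\dot\eta)\mapsto(-\dot\eta,\dot u)$ is a complex linear bundle isomorphism which intertwines $D_{2l-1}$ with $D_{2l}$. These two operators therefore have the same sign. The sign of $D$ is a product of four squares, and equals $+1$.

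\smallskip\noindent\textit{Proof of (3).}
Let $\beta_0$ be a nonnegative $2$-form of integral $1$ on $\C/\Z^2$, supported in a small disk in $\{0<|z|<r\}$ which is disjoint from its negative. Over this disk, let $g_\gamma$ be the locally constant function on $V^\circ$ defined as follows. It equals $1$ where the symbol of $p$ has first entry $(\gamma,+)$ and second entry $(\star,+)$, and it equals $0$ otherwise.

The form $g_\gamma\beta_0+\iota^*(g_\gamma\beta_0)$ descends to a closed semipositive form on $V'$. It is dual to a closed hypersurface, which defines an integral class $\mu_\gamma$. Its integral over $S_P$ equals the integral of $g_\gamma\beta_0$ over $\C/2L\Z^2$. With $p_P=(a,b,c)$, this is
\[
\sharp\{(i,j)\in(\Z/2L)^2\mid a_i=(\gamma,+),\ b_j=(\star,+)\}=|P|_\gamma.\qedhere
\]
\end{proof}

\section{Closing up a block}\label{sec:closing}

\begin{theorem}\label{thm:closing}
Let $(U,J)$ be a block of dimension $2n\geq8$. Then $U$ embeds in a closed simply connected symplectic $2n$-manifold $(Q,\omega)$, and $J$ extends to an $\omega$-tame structure, in such a way that:
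\begin{enumerate}
\item every class in $H^2(U;\Z)$ extends to $Q$, and a class containing a semipositive form has a nef extension;
\item every nonconstant $J$-holomorphic stable map not contained in $U$ has $c_1\leq-n-1$.
\end{enumerate}
\end{theorem}

We use two flexibility theorems, both valid for $n\geq3$.
\begin{itemize}
\item (Eliashberg; see \cite[Thms.~1.1, 1.5]{CE}.) A compact almost complex $2n$-manifold with handles of index at most $n$ carries a Stein structure homotopic to its almost complex structure. Every Weinstein domain is Weinstein homotopic to a Stein domain.
\item (Lazarev \cite[Thm.~1.8]{Laz}.) If two closed contact $(2n-1)$-manifolds are isomorphic as almost contact manifolds, then there are smoothly trivial Weinstein cobordisms from both of them to one and the same contact manifold.
\end{itemize}

\subsection{Stein domains in projective manifolds}

The next lemma refines the embedding theorems of \cite{DLS,LM}, so as to control $\pi_1$ and $H^2$.

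\begin{lemma}\label{lem:projective}
Let $W$ be a Stein domain of complex dimension $n\geq3$. There exist a simply connected projective $n$-fold $Y$, a very ample line bundle $H$ with a positively curved metric, a section $s$ of $H$, and a union $W'$ of components of a regular sublevel set of $-\log|s|^2$, with the following property. There is a smooth embedding $W\subset\Int W'$ such that:
\begin{enumerate}
\item $W'\setminus\Int W$ carries a Weinstein cobordism structure between the natural contact structures on $\partial W$ and $\partial W'$;
\item the restriction $H^2(Y;\Z)\to H^2(W;\Z)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=\{\varphi\leq0\}$ in a slightly larger Stein manifold $S$ which retracts onto $W$, with $\varphi$ strictly psh. Embed $S$ properly in some $\C^N$. Consider its normal bundle, together with finitely many holomorphic line bundles whose Chern classes generate $H^2(S;\Z)$.

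Each of these bundles is a direct summand of a trivial holomorphic bundle. So each is the pullback of a tautological bundle under a holomorphic map to a variety of pairs of complementary subspaces. Such a variety is the complement of an ample divisor in a product of two Grassmannians.

Let $Z$ be the product of $\C P^N$ with all these Grassmannians. We obtain a closed embedding $S\subset Z^\circ=Z\setminus\{s=0\}$, where $s$ is a section of a very ample bundle $H$. By construction $H^2(Z;\Z)\to H^2(S;\Z)$ is onto.

Exact sequences of holomorphic bundles on $S$ split. Hence the normal bundle of $S$ in $Z^\circ$ is the restriction of an algebraic bundle $\cE$ on $Z$. Explicitly, $\cE$ is the sum of the tangent bundle of the Grassmannian factors and one tautological bundle.

Give $H$ a positively curved metric, and put $\psi=-\log|s|^2$. Choose $c'$ with $\psi<c'$ on $W$, and a regular value $c>c'$ of $\psi|_S$. Let $W_1=S\cap\{\psi\leq c\}$. For large $C$, the regularized maximum of $\varphi$ and $C(\psi-c')$ on $W_1$ is strictly psh. It equals $\varphi$ near $W$ and equals $C(\psi-c')$ near $\partial W_1$. So $W_1\setminus\Int W$ is a Stein cobordism.

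By Cartan's Theorem B, there is a holomorphic section of $\cE$ over the affine manifold $Z^\circ$ which vanishes transversally along $S$. Approximate it near $W_1$ by an algebraic section. For large $m$, the latter extends to a section $\sigma$ of $\cE\otimes H^m$ over $Z$, and this bundle is globally generated and Griffiths positive. After a small generic perturbation, $Y:=\sigma^{-1}(0)$ is smooth of dimension $n$.

A union $W'$ of components of $Y\cap\{\psi\leq c\}$ is $C^\infty$-close to $W_1$. Its boundary is contactomorphic to $\partial W_1$ by Gray stability. This gives (1) and (2).

It remains to see that $Y$ is simply connected. We use Bott's argument for the Lefschetz theorem \cite{Bott}. At a critical point of $\log|\sigma|^2$ on $Z\setminus Y$, the image of $\nabla\sigma$ is orthogonal to $\sigma$. So $\ker\nabla\sigma$ has complex dimension at least $n+1$. On this kernel the Levi form of $\log|\sigma|^2$ is negative definite, by Griffiths positivity. Hence $Z$ is obtained from $Y$, up to homotopy, by attaching cells of dimension at least $n+1$. Thus $Y$ is connected and $\pi_1(Y)=\pi_1(Z)=1$.
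\end{proof}

\subsection{The cap}

\begin{proof}[Proof of Theorem~\ref{thm:closing}]
\textit{Step 1: the pieces.}
By (B1), the form $d^c\rho$ defines a contact structure on $\partial U$. By (B4) and Eliashberg's theorem, it is homotopic as an almost contact structure to the contact structure induced by a Stein structure on $U$.

Apply Lazarev's theorem to each component. We obtain a smoothly trivial Weinstein cobordism $C_1$ from $\partial U$ to the boundary of a Stein domain $W$. Apply Lemma~\ref{lem:projective} to $W$, and let $C_2=W'\setminus\Int W$. Put
\[
U^+:=U\cup C_1\cup C_2,\qquad\partial U^+=\partial W'.
\]

Let $\vartheta$ be a smooth convex function which vanishes on $(-\infty,\frac12]$ and is strictly increasing afterwards. The form $dd^c(\vartheta\circ\rho)$ is semipositive on $U$, and positive where $\rho>\frac12$. Let $\omega_Y=\frac1{4\pi}dd^c(-\log|s|^2)$ be the K\"ahler form in the class $c_1(H)$.

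Rescale $d^c(\vartheta\circ\rho)$ and the Liouville forms of $C_1$ and $C_2$, and insert pieces of symplectizations. These forms then glue to a $1$-form on $U^+$ which equals $\frac1{4\pi}d^c(-\log|s|^2)$ near $\partial U^+$. Let $\tau$ be its differential.

Extend $J$ over $U^+$ so that $\tau$ is positive outside $\{\rho\leq\frac12\}$, and so that $J$ agrees with the complex structure of $Y$ near $\partial U^+$. This is possible because the space of tame structures is contractible.

Let $\kappa_Y$ be a Chern form of the canonical bundle of $Y$. Choose a connection on the canonical bundle of $U^+$ which agrees with that of $Y$ near $\partial U^+$, and whose Chern form $\kappa$ is semipositive on $U$. This is possible by (B3). By compactness there is an integer $m_0\geq0$ such that
\begin{equation}\label{eq:m0}
\kappa+m_0\tau\text{ on }U^+\quad\text{and}\quad\kappa_Y+m_0\omega_Y\text{ on }Y\quad\text{are semipositive.}
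\end{equation}

\smallskip\noindent\textit{Step 2: the manifold.}
Put $m=m_0+n+1$. Let $\pi:Y'\to Y$ be the double cover branched along the smooth zero set of a generic section of $H^{2m}$ close to $s^{2m}$. Its ramification divisor $D$ is ample in $Y'$, and is isomorphic to the ample branch divisor in $Y$. By the Lefschetz hyperplane theorem, $Y'$ is simply connected.

The cover is trivial over $W'$. Remove the interior of \emph{one} of the two copies of $W'$ from $Y'$, and glue in $U^+$. Call the resulting closed almost complex manifold $(Q,J)$.

Both $W'$ and $U^+$ are built from their boundaries by handles of index at least $n$. So $Q$ is simply connected.

Since $n\geq4$, we have $H^3(W,\partial W;\Z)\cong H_{2n-3}(W;\Z)=0$. Thus every class in $H^2(\partial W;\Z)$ extends over $W$, and hence over $Y$ by Lemma~\ref{lem:projective}. A class in $H^2(U;\Z)$ extends over the trivial cobordism $C_1$. By the Mayer--Vietoris sequence it therefore extends to $Q$.

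\smallskip\noindent\textit{Step 3: Chern numbers.}
Extend $\tau$ and $\kappa$ over $Q$ by $\pi^*\omega_Y$ and $\pi^*\kappa_Y$. The class $[\tau]$ is dual to $\pi^{-1}(\{s=0\})$, and so it is integral. The class dual to $D$ is $m[\tau]$. The ramification formula gives
\[
-c_1(Q)=[\kappa]+m[\tau]=[\kappa+m_0\tau]+(n+1)[\tau].
\]

Consider a nonconstant stable map in a class $A$ which is not contained in $U$. One of its nonconstant components meets $Q\setminus U$. The form $\tau$ is semipositive, and $\pi$ is finite, so $\int_A\tau>0$. Hence $\int_A\tau\geq1$. Together with \eqref{eq:m0}, this proves (2).

\smallskip\noindent\textit{Step 4: the symplectic form.}
Let $s_D$ be a holomorphic section defining $D$. Let $\tau'=\tau+\ep\,dd^c(g|s_D|^2)$, where $g$ is a cutoff equal to $1$ near $D$ and supported in $Q\setminus U^+$. For small $\ep$, the form $\tau'$ is semipositive, and it is positive outside $\{\rho\leq\frac12\}$. Its class is $[\tau]$, which restricts to zero on $U$.

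By Step 2, the closed positive form of (B2) extends to a closed form $\tilde\omega$ on $Q$. For large $C$, the form $\omega:=\tilde\omega+C\tau'$ is positive everywhere. It is therefore a symplectic form taming $J$.

In the same way, a semipositive form in an integral class on $U$ extends to a closed form in an integral class on $Q$. It becomes semipositive after adding a large integer multiple of $\tau'$. This completes the proof of (1).
\end{proof}

\section{The Gromov--Witten invariants}\label{sec:proof}

We now assemble the preceding results.

\begin{mainresult}
For every lattice model there exist a closed simply connected symplectic $34$-manifold $Q$, nef integral classes $\mu_\gamma$, and classes $A_P$ with $\int_{A_P}\mu_\gamma=|P|_\gamma$, such that for all $A\neq0$ and $k\geq3$
\[
\langle\alpha_1,\dots,\alpha_k\rangle_A=\sharp\{P\mid A_P=A\}\cdot\prod_{i=1}^k\int_A\alpha_i.
\]
\end{mainresult}

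\begin{proof}
Let $U$ be the block of Theorem~\ref{thm:block}, and let $Q\supset U$ be given by Theorem~\ref{thm:closing}. Put $A_P=[S_P]$, and extend the $\mu_\gamma$ to nef integral classes on $Q$. Recall that $n=17$ and $c_1(A_P)=-14$. Fix $A\neq0$.

\smallskip\noindent\textit{Case 1: $c_1(A)\leq-n-1$.}
No $A_P$ equals $A$, so we must show that the invariants vanish. For $k=3$, the total degree required by (GW3) is $2(c_1(A)+n)$, which is negative.

For $k\geq4$, the required total degree is less than $2k$. So some $\alpha_i$ has degree $0$ or $1$. As $Q$ is simply connected, $\alpha_i$ is a multiple of the unit. The invariant vanishes by (GW3).

\smallskip\noindent\textit{Case 2: $c_1(A)\geq-n$.}
By Theorem~\ref{thm:closing}, every genus zero stable map in the class $A$ lies in $U$. The spheres $S_P$ are disjoint. So by Theorem~\ref{thm:block} such a map has image in a single $S_P$, and has some degree $d\geq1$ over it. From $-14d\geq-17$ we get $d=1$.

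The unmarked stable maps in the class $A$ are therefore exactly the spheres $S_P$ with $A_P=A$. There are finitely many, since $A$ determines the number of entries of $P$. Each is embedded and regular, with sign $+1$. The formula follows from (GW1) and (GW2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:computable}]
We use the standard space-time diagram of a computation. Choose a deterministic Turing machine with a one-sided tape which halts precisely on the inputs
\[
1^{d_1}2^{d_2}\cdots r^{d_r}0^j\qquad\text{with $f(d)$ defined and }0\leq j<f(d).
\]
We may assume that it starts on the first cell and reads its entire input.

To a halting input associate an array as follows. Its rows are the successive tapes, from the initial to the halting one. Its columns are the cells which the head visits at some time. Label each entry by the tape symbol, by the internal state if the head is present, by whether the cell has been visited so far, and by whether the entry lies in the first row.

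An array of labels arises in this way if and only if:
\begin{itemize}
\item the first row describes the start of a computation;
\item each later row follows from the one above, with the head staying inside the array;
\item the last row, and no earlier row, contains the halting state;
\item every cell of the last row has been visited.
\end{itemize}
These are conditions on the $2\times3$ windows of the framed array. Replace each label by the triple formed with its two horizontal neighbors. The conditions then become conditions on $2\times2$ blocks.

We have obtained a lattice model whose configurations correspond bijectively to halting inputs. Apply the Main Result to it. Let $\mu_i$ be the sum of the $\mu_\gamma$ over the states $\gamma$ whose central label lies in the first row and has tape symbol $i$. Then $\mu_i$ is nef, and $\mu_i(A_P)=d_i$. Each $d$ occurs for exactly $f(d)$ configurations if $f(d)$ is defined, and for none otherwise.
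\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
Let $f_0,f_1,\dots$ be the standard enumeration of the computable partial functions on $\N$. Apply Corollary~\ref{cor:computable} to the universal function $(d,e)\mapsto f_e(d)$.
\end{proof}

\end{document}
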